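\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bK}{{\mathbb{K}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\Rd}{{\mathcal{R}_d}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sm}{\setminus}
\newcommand{\dmt}{{[d-t]}}

\begin{document}

\title[A sharp threshold for linearly-constrained frameworks]{A sharp threshold for the rigidity of linearly-constrained frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study generic bar-joint frameworks in $\R^d$, $d\geq 3$, whose vertices are confined to affine subspaces of dimension $t$. Their rigidity was characterised by Cruickshank, Guler, Jackson and Nixon for $d\geq \max\{2t,t(t-1)\}$, and by Jackson, Nixon and Tanigawa for $d\geq 2t-1$. We give a characterisation for $d\geq 2t-2$, by a sparsity count and an explicit finite list of forbidden subgraphs, and we prove that no finite list suffices when $d\leq 2t-3$. The main step is a description of the circuits of the $d$-dimensional rigidity matroid which have average degree at most $d+2$. This also characterises independence for all graphs of maximum degree at most $d+2$.
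\end{abstract}

\maketitle

\section{Introduction}

A bar-joint framework $(G,p)$ in $\R^d$ consists of a simple graph $G=(V,E)$ and a map $p:V\to\R^d$. Its \emph{rigidity matrix} $R(G,p)$ has $d$ columns for each vertex and one row for each edge. The row of $uv$ has $p_u-p_v$ in the columns of $u$, $p_v-p_u$ in the columns of $v$, and zeros elsewhere. When $p$ is \emph{generic}, meaning that its coordinates are algebraically independent over $\bQ$, the rows define the \emph{rigidity matroid} $\Rd$. A combinatorial description of $\Rd$ is known only for $d\leq 2$. More can be said when every vertex is also required to stay in an affine subspace of small dimension $t$, and the purpose of this paper is to find out how large $t$ may be.

We use the terminology of \cite{CGJN}. A \emph{graph} $G=(V,E,L)$ has an edge set $E$ and a loop set $L$. It is \emph{looped simple} if it has no parallel edges, and \emph{simple} if it also has no loops. A \emph{linearly-constrained framework} $(G,p,q)$ has, in addition to $p$, a map $q:L\to\R^d$. Its rigidity matrix has the rows described above and one more row for each loop $\ell$, with $q_\ell$ in the columns of the vertex of $\ell$ and zeros elsewhere. We call $G$ \emph{rigid in $\R^d$} if this matrix has rank $d|V|$, and \emph{independent in $\R^d$} if its rows are linearly independent, for some (equivalently, every generic) choice of $(p,q)$. Adding $k$ loops at every vertex of $G$ gives the graph $G^{[k]}$, so $G^\dmt$ models vertices confined to subspaces of dimension $t$. A graph is \emph{$(k,0)$-sparse} if every $X\subseteq V$ induces at most $k|X|$ edges and loops. It is \emph{$(k,0)$-tight} if, moreover, $|E|+|L|=k|V|$.

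Streinu and Theran \cite{ST} determined the rigid graphs in $\R^2$. Cruickshank, Guler, Jackson and Nixon \cite{CGJN} proved the next theorem for $d\geq\max\{2t,t(t-1)\}$ and for $(d,t)=(3,2)$. The general case is due to Jackson, Nixon and Tanigawa \cite{JNT}.

\begin{thm}\label{thm:JNT}
Let $G$ be a graph and let $d\geq 2$ and $t\geq 1$ be integers with $d\geq 2t-1$. Then $G^\dmt$ is rigid in $\R^d$ if and only if $G$ has a $(t,0)$-tight looped simple spanning subgraph which contains no $K_{d+2}$.
\end{thm}

Deniz, Guler and Nixon \cite{DGN} recently obtained a rank formula in the same range, and to our knowledge $d\geq 2t-1$ is the best range known. New obstructions appear at $d=2t-2$. Among them are $K_{d+2,d+2}$ and higher dimensional versions of the double banana. We need some definitions to list them all.

Let $d\geq 3$. A \emph{clique tree} is a sequence $\X=(X_1,\dots,X_m)$ of finite sets of size at least $d+2$ such that, for each $j\geq 2$, the set $S_j=X_j\cap(X_1\cup\dots\cup X_{j-1})$ is contained in some $X_i$ with $i<j$ and satisfies $2\leq |S_j|\leq d-1$. Write $K(X)$ for the complete graph on $X$, and put
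\[
K(\X)=\bigcup_{j=1}^m K(X_j),\qquad
\val(\X)=\sum_{j=1}^m\left(d|X_j|-\binom{d+1}2\right)-\sum_{j=2}^m\binom{|S_j|}2 .
\]
Let $\F_d$ consist of $K_{d+2,d+2}$ and all graphs of average degree at most $d+2$ which, for some clique tree $\X$, are spanning subgraphs of $K(\X)$ with exactly $\val(\X)+1$ edges. We show in Section \ref{sec:irregular} that $\F_d$ is finite and that its members are $\Rd$-dependent. For $d\geq 7$, its minimal members are the following four graphs:
\begin{itemize}
\item $K_{d+2}$;
\item $K_{d+3}$ with two disjoint edges deleted;
\item two copies of $K_{d+2}$ glued along an edge, with that edge deleted;
\item $K_{d+2,d+2}$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $d,t$ be integers with $d\geq 3$ and $1\leq t\leq d$.
\begin{enumerate}
\item[(a)] Suppose $d\geq 2t-2$. Then, for every graph $G$, the graph $G^\dmt$ is rigid in $\R^d$ if and only if $G$ has a $(t,0)$-tight looped simple spanning subgraph which contains no member of $\F_d$.
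\item[(b)] Suppose $d\leq 2t-3$. Then the conclusion of \textup{(a)} is false with any finite family of graphs in place of $\F_d$, even if loops are allowed in its members.
\end{enumerate}
\end{thm}

Thus a characterisation of the kind given in \cite{CGJN,JNT} exists precisely when $d\geq 2t-2$. The smallest new case is that of frameworks in $\R^4$ with each vertex confined to a hyperplane. Part (a) will follow from two results. The first removes the loops from the problem.

\begin{thm}\label{thm:loops}
Let $d\geq 2$ and let $G=(V,E,L)$ be a looped simple graph with at least $(d-2)/2$ loops at each vertex. Then $G$ is independent in $\R^d$ if and only if $G$ is $(d,0)$-sparse and $G-L$ is $\Rd$-independent.
\end{thm}

The second solves the bar-joint problem which remains.

\begin{thm}\label{thm:circuits}
Let $d\geq 3$. Every $\Rd$-circuit of average degree at most $d+2$ belongs to $\F_d$.
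\end{thm}

The closest earlier results are those of Grasegger, Guler, Jackson and Nixon \cite{GGJN}, who found the flexible $\Rd$-circuits with at most $d+6$ vertices, and of Jackson and Jord\'an \cite{JJ}. The latter characterised independence for connected graphs of maximum degree at most $d+2$ and minimum degree at most $d+1$. Our proof removes their condition on the minimum degree.

\begin{thm}\label{thm:degree}
Let $d\geq 3$. A simple graph of maximum degree at most $d+2$ is $\Rd$-independent if and only if it contains no $K_{d+2,d+2}$ and every set $X$ of at least $d+2$ vertices induces at most $d|X|-\binom{d+1}2$ edges.
\end{thm}

Several ingredients come from earlier work. The passage from loops to pinned vertices was used in \cite{JNT}. The counting in Sections \ref{sec:pinned} and \ref{sec:irregular} is modelled on the potential method of Kostochka and Yancey \cite{KY} for colour-critical graphs. Our lower bounds on rank use vertex orderings in the manner of Vill\'anyi \cite{Vil}, and $\val(\X)$ is a case of the usual upper bound by covers, see \cite{CJT}. For related analyses of the constraints imposed by a new vertex, see \cite{Cru,HW}.

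\section{Pinned frameworks}\label{sec:pinned}

We will prove a lower bound on the number of edges needed to carry a stress when some vertices are pinned. In Sections \ref{sec:pinned}--\ref{sec:regular} all graphs are simple and $p$ is generic. In this section $d\geq 2$.

Let $r$ be the rank function of $\Rd$. The \emph{closure} $\cl(G)$ is the graph on $V(G)$ whose edges are the pairs $xy$ with $r(G+xy)=r(G)$. An \emph{infinitesimal motion} of $G$ is a vector in the kernel of $R(G,p)$. Circuits are regarded as graphs without isolated vertices, and we write $N[v]=N(v)+v$. We use the following standard facts, see \cite[Section 11.1]{Whi}. A graph on $n\geq d$ vertices has rank at most $dn-\binom{d+1}2$. Equality holds if and only if its closure is complete, and the graph is then called \emph{$\Rd$-rigid}. The graph $K_{d+1}$ is $\Rd$-independent and $K_{d+2}$ is an $\Rd$-circuit. The union of two $\Rd$-rigid graphs with at least $d$ common vertices is $\Rd$-rigid.

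Let $G=(V,E)$ and $U\subseteq V$. We think of the vertices outside $U$ as pinned. Let $I(U)$ be the set of edges with at least one end in $U$, and let $c(U)$ be the number of edges with exactly one end in $U$. Let $R_U(G)$ be the submatrix of $R(G,p)$ with the rows of $I(U)$ and the columns of $U$. A \emph{$U$-stress} is a vector $\omega\in\R^{I(U)}$ in its cokernel, that is,
\[
\sum_{u\in N(v)}\omega_{uv}(p_v-p_u)=0\quad\text{for all }v\in U .
\]
A \emph{stress} is a $V$-stress. If $U'\subseteq U$, then a $U$-stress restricts to a $U'$-stress. The first lemma records the usual $0$- and $1$-extension arguments.

\begin{lem}\label{lem:ext}
Let $v\in U$ and put $R'=R_{U-v}(G-v)$.
\begin{enumerate}
\item[(a)] A $U$-stress is non-zero on none, or on at least $d+1$, of the edges at $v$. Also $\rank R_U(G)\geq \rank R'+\min\{d,\deg v\}$.
\item[(b)] Suppose $\deg v\geq d+1$ and there are $x,y\in N(v)$ such that the row of $xy$, restricted to the columns of $U-v$, is not in the row space of $R'$. Then $\rank R_U(G)\geq\rank R'+d+1$.
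\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because any $d$ of the vectors $p_v-p_u$ are linearly independent. For (b), keep $d+1$ edges at $v$, including $vx$ and $vy$, and move $p_v$ to the midpoint of $p_x$ and $p_y$. This cannot increase the rank. The rows of $vx$ and $vy$ now add up to half the row of $xy$, and the $d$ kept edges other than $vy$ are independent on the columns of $v$.
\end{proof}

Put $\hat p_v=(p_v,1)\in\R^{d+1}$.

\begin{lem}\label{lem:cut}
If a $U$-stress is non-zero on some edge with exactly one end in $U$, then $c(U)\geq d+1$.
\end{lem}

\begin{proof}
Take the exterior product of $\hat p_v$ with the equation $\sum_u\omega_{uv}(\hat p_v-\hat p_u)=0$ and sum over $v\in U$. The edges inside $U$ cancel, leaving a non-trivial linear relation between the bivectors $\hat p_v\wedge\hat p_u$ of the edges which leave $U$. Suppose there are at most $d$ such edges. Choose one vertex from each component of the graph they form, and identify these vertices. The result is a connected simple graph with at most $d+1$ vertices. Placing them at affinely independent points makes the bivectors linearly independent. So they are independent for generic $p$, a contradiction.
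\end{proof}

\begin{lem}\label{lem:pinned}
Let $\emptyset\neq U\subseteq V$. Suppose that $I(U)$ is $\Rd$-independent, and that there is a $U$-stress $\omega$ whose support contains an edge at every vertex of $U$. Then
\[
2|I(U)|\geq (d+2)|U|+d\quad\text{and}\quad 2\rank R_U(G)\geq (d+2)|U|+d-2 .
\]
\end{lem}

\begin{proof}
We use induction on $|U|$. Let $G_1$ be the graph formed by a minimal dependent set of rows of $R_U(G)$, and let $U_1=U\cap V(G_1)$. If $U_1\neq U$, apply induction to $(G_1,U_1)$ and to $(G,U\sm U_1)$. No edge of $G_1$ meets $U\sm U_1$, so the two edge counts can be added, and so can the two ranks. This proves the lemma in this case.

We may therefore assume that $U_1=U$ and $G=G_1$. Then $E=I(U)$, the $U$-stress $\omega$ is nowhere zero and unique up to scaling, and $\rank R_U(G)=|E|-1$. So it is enough to prove the first inequality. Suppose that $2|E|<(d+2)|U|+d$. Induction applied to $U\sm X$ gives
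\begin{equation}\label{eq:proper}
2|E\sm I(U\sm X)|<(d+2)|X|\quad\text{for all }\emptyset\neq X\subsetneq U .
\end{equation}
Every vertex of $U$ has degree at least $d+1$, and
\begin{equation}\label{eq:sum}
2|E|=\sum_{v\in U}\deg v+c(U).
\end{equation}
Since $G$ is $\Rd$-independent, $\omega$ is not a stress of $G$, so $c(U)\geq d+1$ by Lemma \ref{lem:cut}. By \eqref{eq:sum}, some vertex of $U$ has degree $d+1$. Let $v$ be any such vertex, and put $Q=N(v)\sm U$ and $k=|Q|$.

We claim that $xy\in\cl(G-v)$ for all distinct $x,y\in N(v)$ with $x\in U$. We may assume $xy\notin E$. The rows of $R_{U-v}(G-v)$ are independent, so Lemma \ref{lem:ext}(b) shows that $G-v+xy$ has a $(U-v)$-stress which is non-zero on $xy$. Let $G'$ be the graph formed by its support and let $X=U\cap V(G')$. By \eqref{eq:proper}, $2|E(G')|<(d+2)|X|+2\leq(d+2)|X|+d$. Induction now shows that $G'$ is $\Rd$-dependent. As $G$ is $\Rd$-independent, the claim follows.

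Take a non-zero stress of $K(N[v])\cong K_{d+2}$, and replace the row of each pair in the claim by a combination of rows of $G-v$. We obtain a stress of $G\cup K(Q)$ which is non-zero on the edges at $v$. Hence $k\geq 2$. The restriction of this stress to $E$ is a non-zero $U$-stress, so it is nowhere zero. By Lemma \ref{lem:ext}(a), each vertex of $Q$ has at least $(d+1)-(k-1)$ neighbours in $G$, and they all lie in $U$. If $k=d+1$, then the rows of the edges at $v$ are already dependent, so $U=\{v\}$ and $2|E|=2d+2$, contrary to assumption. Thus $2\leq k\leq d$ and
\[
c(U)\geq k(d+2-k)\geq 2d .
\]
We have also shown that each vertex of degree $d+1$ in $U$ has at least two neighbours outside $U$, so there are at most $c(U)/2$ such vertices. Now \eqref{eq:sum} gives $2|E|\geq(d+2)|U|+c(U)/2\geq(d+2)|U|+d$, a contradiction.
\end{proof}

\section{Irregular circuits}\label{sec:irregular}

We will prove Theorem \ref{thm:circuits} for circuits which have a vertex of degree $d+1$. Assume $d\geq 3$ in this section and the next. For a graph $G=(V,E)$ put
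\[
\rho(G)=(d+2)|V|-2|E| .
\]
Circuits have minimum degree at least $d+1$. Hence a circuit $C$ with $\rho(C)\geq 0$ either has a vertex of degree $d+1$, or is $(d+2)$-regular and has $\rho(C)=0$.

\subsection*{Clique trees}
Let $\X=(X_1,\dots,X_m)$ be a clique tree. Submodularity of $r$ gives $r(K(\X))\leq\val(\X)$. For $k\leq d+1$ and $n\geq d+2$ we have
\begin{equation}\label{eq:credit}
\sum_{i=k}^{n-1}\min\{d,i\}=dn-\binom{d+1}2-\binom k2 .
\end{equation}
So adding the vertices of $X_1$, $X_2\sm S_2$, \dots, $X_m\sm S_m$ one at a time and using Lemma \ref{lem:ext}(a) shows that $r(K(\X))=\val(\X)$. It follows that all members of $\F_d$ arising from clique trees are $\Rd$-dependent. The graph $K_{d+2,d+2}$ is dependent as well \cite{BR}: if $\lambda$ and $\lambda'$ are the affine dependencies of its two sides, then $\omega_{ab}=\lambda_a\lambda'_b$ is a stress.

Put $\gamma(k)=k(d+3-k)-d-4$. Then $\gamma(2)=d-2$, and $\gamma(k)\geq 2(d-2)$ for $3\leq k\leq d$. Define
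\[
\cost(\X)=(d-2)\sum_{j=1}^m(|X_j|-d-2)+\sum_{j=2}^m\gamma(|S_j|).
\]
A direct calculation gives
\begin{equation}\label{eq:cost}
(d+2)|X_1\cup\dots\cup X_m|-2\val(\X)=d+4-\cost(\X).
\end{equation}
A spanning subgraph $G$ of $K(\X)$ with $\val(\X)+1$ edges therefore has $\rho(G)=d+2-\cost(\X)$, and the clique trees which contribute to $\F_d$ are those with $\cost(\X)\leq d+2$. In particular $\F_d$ is finite.

For $d\geq 7$ such a clique tree is either one set of size $d+2$ or $d+3$, or two sets of size $d+2$ with two common elements. This gives the four graphs in the introduction. The other even dimensions are $d=4$ and $d=6$. There the condition says that $|S_j|\leq 3$ for all $j$, and that $\sum_j(|X_j|-d-2)+\sum_{j\geq2}(|S_j|-1)$ is at most $3$ and at most $2$, respectively.

\subsection*{The closure of a circuit}

\begin{lem}\label{lem:potential}
Let $C=(V,E)$ be an $\Rd$-circuit, let $F=\cl(C)$, and suppose that $Y\subseteq V$ induces at least one edge of $C$. Then
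\[
\varphi(Y):=(d+2)|Y|-2r(F[Y])\geq\rho(C)+2 .
\]
If $Y\neq V$, then also $\rho(C[Y])\geq\rho(C)+d$.
\end{lem}

\begin{proof}
We have $\varphi(V)=\rho(C)+2$, so assume $U=V\sm Y\neq\emptyset$. The set $I(U)$ is a proper subset of $E$ and hence is $\Rd$-independent. The stress of $C$ restricts to a nowhere zero $U$-stress, so Lemma \ref{lem:pinned} applies. Its first inequality gives the bound on $\rho(C[Y])$. Its second inequality, together with $r(F)\geq r(F[Y])+\rank R_U(C)$, gives $\varphi(Y)\geq\varphi(V)$.
\end{proof}

\begin{lem}\label{lem:tree}
Let $C$ be an $\Rd$-circuit with $\rho(C)\geq 0$ and a vertex of degree $d+1$. Then there is a clique tree $\X$ with $C\subseteq K(\X)\subseteq\cl(C)$. Consequently $|E(C)|=\val(\X)+1$ and $C\in\F_d$.
\end{lem}

\begin{proof}
We use induction on $|V(C)|$. Let $F=\cl(C)$, and call a maximal clique of $F$ with at least $d+2$ vertices a \emph{body}. Since $F$ is its own closure, Lemma \ref{lem:ext}(a) gives:
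\begin{equation}\label{eq:body}
\text{a vertex outside a body has at most $d-1$ neighbours of $F$ in it.}
\end{equation}
In particular, two bodies have at most $d-1$ common vertices.

Let $v$ have degree $d+1$ in $C$. By Lemma \ref{lem:ext}(b), all pairs in $N(v)$ lie in $\cl(C-v)$, so $N[v]$ is contained in a body $X_1$. Choose further distinct bodies $X_2,\dots,X_m$, for as long as possible, so that each has at least two vertices in common with some earlier one. We will show that $\X=(X_1,\dots,X_m)$ is the required clique tree.

We first show that $C\subseteq K(\X)$. For non-adjacent $x,y\in N(v)$, let $C_{xy}$ be the circuit in $C-v+xy$. Lemma \ref{lem:potential} gives $\rho(C_{xy})\geq d-2>0$, so $C_{xy}$ has a vertex of degree $d+1$. By induction there is a clique tree $\X_{xy}$ with $C_{xy}\subseteq K(\X_{xy})\subseteq F$. One of its sets contains $x$ and $y$, and its sets are linked to each other by intersections of size at least two. So each of them lies in some $X_j$. The union of $C[N[v]]$ and all the graphs $C_{xy}-xy$ is dependent, because $K(N(v))$ lies in the closure of its part avoiding $v$. This union is therefore $C$, and $C\subseteq K(\X)$.

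Put $Y_j=X_1\cup\dots\cup X_j$ and $S_j=X_j\cap Y_{j-1}$. It remains to prove that each $S_j$ lies in a single earlier body. Suppose not, take the first $j$ for which this fails, and put $S=S_j$ and $k=|S|$. Then $k\geq 3$. For $h<j$, the sequence $\X_h=(X_1,\dots,X_h)$ is a clique tree of cost at least $(h-1)(d-2)$. Let $i$ be least with $S\subseteq Y_i$, so that $2\leq i<j$, and choose $w\in S\sm Y_{i-1}$. The set $S\sm X_i$ is non-empty, lies in $Y_{i-1}\sm S_i$, and consists of neighbours of $w$ in $F$.

Build $F[Y_j]$ one vertex at a time, taking the sets $Y_1,Y_2\sm Y_1,\dots$ in turn and taking $w$ first in $Y_i\sm Y_{i-1}$. If we count only the edges of $K(\X_h)$, then Lemma \ref{lem:ext}(a) credits the vertices of $Y_h$ with a total rank of $\val(\X_h)$, of which $w$ receives $|S_i|$. Let $|S_i|+g$ be the true increase in rank when $w$ is added. By \eqref{eq:cost},
\begin{equation}\label{eq:gain}
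\varphi(Y_h)\leq d+4-(h-1)(d-2)-2g\quad\text{for }i\leq h<j .
\end{equation}
On the other hand, $\varphi(Y_h)\geq 2$ for every $h$, by Lemma \ref{lem:potential}.

\emph{Case 1: $k\leq d$.} We have $g\geq 1$, since $|S_i|\leq d-1$ and $w$ has a neighbour in $Y_{i-1}\sm S_i$. By \eqref{eq:credit}, adding the vertices of $X_j\sm S$ lowers $\varphi$ by at least $\gamma(k)\geq 2(d-2)$. Hence $2\leq\varphi(Y_j)\leq d+2-j(d-2)$. This forces $d=j=3$ and $i=2$. But then $w$ has at least $|S_2|+1=d$ neighbours in $X_1$, contradicting \eqref{eq:body}.

\emph{Case 2: $k\geq d+1$.} Since $|X_i\cap X_j|\leq d-1$, we have $|S\sm X_i|\geq 2$, so $w$ has at least $|S_i|+2$ neighbours in $Y_{i-1}$. We claim that $g\geq 2$. This is clear if $|S_i|\leq d-2$. If $|S_i|=d-1$, take $u\in S\sm X_i$. By \eqref{eq:body}, $u$ is not adjacent in $F$ to all of $S_i+w$, so $us\notin F$ for some $s\in S_i$. Lemma \ref{lem:ext}(b) shows that $w$ increases the rank by at least $d+1$, proving the claim.

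Now \eqref{eq:gain} gives $2\leq d-(i-1)(d-2)$, so $i=2$. Applying \eqref{eq:body} to $w$ and $X_1$ gives $|S_2|\leq d-3$. As $|S\sm X_1|\geq 2$, there is a second vertex $w'\in S\sm X_1$, which we add directly after $w$. It has at least $|S_2|+3$ earlier neighbours but was credited with only $|S_2|+1$. Hence $\varphi(Y_2)\leq d+4-(d-2)-8<2$, a contradiction.

Thus $\X$ is a clique tree. Finally, $\val(\X)=r(K(\X))=r(C)=|E(C)|-1$.
\end{proof}

\begin{lem}\label{lem:near}
Let $C$ be an $\Rd$-circuit with $\rho(C)\geq 0$ and a vertex of degree $d+1$. Suppose that all degrees are at most $d+2$, except that one vertex may have degree $d+3$. Then $C$ is $\Rd$-rigid.
\end{lem}

\begin{proof}
Let $\X=(X_1,\dots,X_m)$ be given by Lemma \ref{lem:tree}. We have to show that $m=1$. Suppose $m\geq 2$ and put $k=|S_m|$.

Suppose first that $S_m=\{x,y\}$. Let $W$ be either $X_m\sm S_m$ or $V(C)\sm X_m$. All edges leaving $W$ end at $x$ or $y$. The combination of the rows of $I(W)$ given by the stress of $C$ is non-zero, since $I(W)$ is independent, and it is supported on the columns of $x$ and $y$. It is orthogonal to all infinitesimal isometries, so it is a multiple of the row of $xy$. Thus $I(W)+xy$ has a stress which is non-zero on $xy$. By Lemma \ref{lem:ext}(a), both $x$ and $y$ have at least $d$ neighbours in $W$. Using both choices of $W$, we see that $x$ and $y$ have degree at least $2d\geq d+3$, a contradiction.

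Hence $k\geq 3$, so $d\geq 4$ and $\gamma(k)\geq 2(d-2)$. The degree hypothesis implies that at most $\rho(C)+1$ vertices have degree $d+1$. Recall that $\rho(C)=d+2-\cost(\X)$. If $m=2$ and $|X_1|=|X_2|=d+2$, then $\rho(C)\leq 6-d\leq 2$, while the $2(d+2-k)\geq 6$ vertices outside $S_2$ have degree $d+1$. Otherwise $\cost(\X)\geq 3(d-2)$, which forces $d=4$, $\rho(C)=0$ and $\cost(\X)=3(d-2)$. Then either $|X_m|=d+2$, or $m=2$ and $|X_1|=d+2$, and so at least three vertices have degree $d+1$. Both alternatives are impossible.
\end{proof}

\section{Regular circuits}\label{sec:regular}

We will complete the proofs of Theorems \ref{thm:circuits} and \ref{thm:degree}. A $(d+2)$-regular circuit has no vertex to which Lemma \ref{lem:ext}(b) can usefully be applied, and the next lemma takes its place.

\begin{lem}\label{lem:quadric}
Let $C$ be an $\Rd$-circuit with a non-zero stress $\omega$, and let $v$ be a vertex of degree $d+2$. Put $N=N(v)$ and $H=C-v$. Suppose that $\sum_{i\in N}\omega_{iv}\neq 0$ and $r(H\cup K(N))\geq r(H)+2$. Then $N$ has a partition $\{A,B\}$ with $|A|\geq 2$ such that
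\begin{enumerate}
\item[(a)] $K(A)\cup K(B)\subseteq\cl(H)$;
\item[(b)] $ab\in\cl(H+a'b)$ for all $a,a'\in A$ and $b\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
For an infinitesimal motion $\dot p$ of $H$, put $s_{ij}=(p_i-p_j)\cdot(\dot p_i-\dot p_j)$ and define a quadratic form in variables $z_i$, $i\in N$, by
\[
Q_{\dot p}(z)=\sum_{ij\in K(N)}s_{ij}z_iz_j .
\]
These forms make up a vector space of dimension $r(H\cup K(N))-r(H)\geq 2$. It has a basis with coefficients in the field $\bK$ generated over $\bQ$ by the coordinates of $p|_{V(H)}$.

Let $y_i=\omega_{iv}$ for $i\in N$ and let $\sigma=\sum_iy_i\neq 0$. Equilibrium at $v$ says that $\sigma p_v=\sum_j y_jp_j$. Extending $\dot p$ by $\dot p_v=0$ and pairing it with $\omega R(C,p)=0$ gives $\sum_i y_i(p_i-p_v)\cdot\dot p_i=0$. Hence
\[
Q_{\dot p}(y)=\sum_{i,j\in N}y_iy_j(p_i-p_j)\cdot\dot p_i=\sigma\sum_{i\in N}y_i(p_i-p_v)\cdot\dot p_i=0 .
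\]

We may assume that $\omega=\tau\omega_0$, where $\omega_0$ has entries in $\bQ(p)$ and $\tau$ is transcendental over $\bQ(p)$. The field $\bK(y)$ contains the coordinates of $p_v$, and therefore contains $\tau$. So it has transcendence degree at least $d+1$ over $\bK$. Since $|N|=d+2$, the prime ideal of polynomials in $\bK[z]$ which vanish at $y$ has height at most one. It is non-zero, so it is generated by a single polynomial $f$. As $f$ divides two non-proportional quadratic forms, it is a linear form, say $f=\sum_i f_iz_i$.

Thus each $Q_{\dot p}$ equals $fg$ for a linear form $g=\sum_i g_iz_i$ depending on $\dot p$. Let $A=\{i:f_i\neq 0\}$ and $B=N\sm A$. We have $|A|\geq 2$ because $f(y)=0$ and no $y_i$ is zero. Since $Q_{\dot p}$ has no square terms, $g_i=0$ for all $i\in A$. Hence $s_{ij}=0$ when $i,j$ are both in $A$ or both in $B$, and $s_{ab}=f_ag_b$ for $a\in A$ and $b\in B$. In particular $s_{a'b}=0$ implies $s_{ab}=0$. This holds for every $\dot p$, which proves (a) and (b).
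\end{proof}

\begin{lem}\label{lem:regular}
Every $(d+2)$-regular $\Rd$-circuit is $\Rd$-rigid or is isomorphic to $K_{d+2,d+2}$.
\end{lem}

\begin{proof}
Let $C=(V,E)$ be a $(d+2)$-regular circuit which is not $\Rd$-rigid, and let $\omega$ be a non-zero stress of $C$. Regularity and Lemma \ref{lem:cut} give
\begin{equation}\label{eq:cut}
\rho(C[W])=c(W)\geq d+1\quad\text{for all }\emptyset\neq W\subsetneq V .
\end{equation}

\emph{Step 1: $\cl(C)=C$.} Suppose that $e=ab\in\cl(C)$ is not an edge of $C$. For each edge $f$ of $C$ at $a$, the graph $C-f+e$ contains a circuit $D_f$, and $e\in D_f$. All degrees in $D_f$ are at most $d+2$, except that $b$ may have degree $d+3$. If $V(D_f)\neq V$, then $\rho(D_f)>0$ by \eqref{eq:cut}. If $V(D_f)=V$, then $\rho(D_f)\geq 0$ and the other end of $f$ has degree $d+1$. In both cases $D_f$ is $\Rd$-rigid by Lemma \ref{lem:near}.

Fix $f$, and choose an edge $f'\neq e$ of $D_f$ at $a$. Then $D_f\neq D_{f'}$, so circuit elimination gives $(D_f\cup D_{f'})-e=C$. Each of $D_f$ and $D_{f'}$ contains $a$, $b$ and at least $d$ of the $d+2$ neighbours of $a$ in $C$. They therefore have at least $d$ common vertices. So their union is $\Rd$-rigid, and hence so is $C$, a contradiction.

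\emph{Step 2: $\sum_{u\in N(v)}\omega_{uv}=0$ for every $v\in V$.} Suppose this fails at $v$, and put $N=N(v)$ and $H=C-v$. If $r(H\cup K(N))\leq r(H)+1$, then
\[
r(H\cup K(N[v]))\leq r(H\cup K(N))+d\leq r(H)+d+1=r(C).
\]
By Step 1, $C$ would then contain $K_{d+3}$, which is impossible. So Lemma \ref{lem:quadric} gives a partition $\{A,B\}$ of $N$. By Step 1, $A$ and $B$ are cliques of $H$.

Fix distinct $a,a'\in A$. The graph $H$ and the pairs $ab$, $b\in B$, span $K(N)$. So there are $b_1,b_2\in B$ such that $r(H+ab_1+ab_2)=r(H)+2$. By Lemma \ref{lem:quadric}(b), for $i=1,2$, the graph $H+ab_i+a'b_i$ contains a circuit $D_i$ which uses both new edges. Let $W_i=V(D_i)$.

We have $c(W_i)\geq 5$. Indeed, if $W_i=V-v$, then $c(W_i)=d+2$. Otherwise, since $v$ has at least three neighbours in $W_i$, \eqref{eq:cut} gives $c(W_i)\geq c(W_i+v)+3-(d-1)\geq 5$. Hence $\rho(D_i)\geq c(W_i)-4>0$. All degrees in $D_i$ are at most $d+2$, except that $b_i$ may have degree $d+3$. By Lemma \ref{lem:near}, $D_i$ is $\Rd$-rigid, and so is its spanning subgraph $D_i'=D_i-a'b_i\subseteq H+ab_i$.

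It follows that $b_2\notin W_1$, since otherwise $ab_2\in\cl(H+ab_1)$. Similarly $b_1\notin W_2$. Each $W_i$ contains $a$ and at least $d$ of the $d+1$ neighbours of $a$ in $H$, so $|W_1\cap W_2|\geq d$. Thus $D_1'\cup D_2'$ is $\Rd$-rigid. It contains the vertices $b_1,b_2$, but not the edge $b_1b_2$ of $H$. So $H+ab_1+ab_2$ is dependent, a contradiction.

\emph{Step 3: $C\cong K_{d+2,d+2}$.} For a set $T$ of $d+1$ vertices, let $[T]$ be the determinant of the vectors $\hat p_u$, $u\in T$, taken in some order. As polynomials in the coordinates of $p$, these determinants are irreducible, being dehomogenisations of the generic determinant. They are pairwise non-proportional. By Step 2, $\sum_{u\in N(v)}\omega_{uv}\hat p_u=0$ for each $v$. Cramer's rule gives constants $\alpha_v\neq 0$ such that $\omega_{uv}=\pm\alpha_v[N(v)-u]$ for all $u\in N(v)$.

Let $v_1v_2\dots v_k$ be an induced cycle of $C$, with indices read modulo $k$. Computing the product of $\omega$ over its edges in two ways gives
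\[
\prod_{i=1}^k[N(v_i)-v_{i+1}]=\pm\prod_{j=1}^k[N(v_j)-v_{j-1}] .
\]
Since $p$ is generic, this is an identity of polynomials. By unique factorisation, for each $i$ there is a $j$ with $N(v_i)-v_{i+1}=N(v_j)-v_{j-1}$. The left side contains $v_{i-1}$, so $j\neq i$ and $v_j$ is adjacent to $v_{i-1}$. The cycle is induced, so $j=i-2$. Thus
\begin{equation}\label{eq:cycle}
N(v_i)-v_{i+1}=N(v_{i-2})-v_{i-3}\quad\text{for all }i .
\end{equation}

When $k=3$, this says that the vertices of a triangle have the same closed neighbourhood. If an edge $xy$ lay in a triangle, then every other neighbour of $x$ would form a triangle with $xy$, and $N[x]$ would induce $K_{d+3}$. Hence $C$ is triangle-free. Applying \eqref{eq:cycle} to a shortest cycle gives two vertices with $d+1$ common neighbours, so $C$ has a $4$-cycle. Every $4$-cycle is induced, and \eqref{eq:cycle} says that its opposite vertices have the same neighbours. Let $x,x'$ be such a pair. Any two vertices of $N(x)$ are opposite in a $4$-cycle through $x$ and $x'$, so all vertices of $N(x)$ have the same $d+2$ neighbours. Therefore $C$ contains $K_{d+2,d+2}$. Since $C$ is a circuit, the two graphs are equal.
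\end{proof}

\subsection*{Proof of Theorem \ref{thm:circuits}}
Let $C$ be a circuit with $\rho(C)\geq 0$. If $C$ has a vertex of degree $d+1$, apply Lemma \ref{lem:tree}. Otherwise $C$ is $(d+2)$-regular, and by Lemma \ref{lem:regular} it is $K_{d+2,d+2}$ or is $\Rd$-rigid. In the last case $|E(C)|=\val(\X)+1$ for the clique tree $\X=(V(C))$. \qed

\subsection*{Proof of Theorem \ref{thm:degree}}
The conditions are clearly necessary. By Lemmas \ref{lem:near} and \ref{lem:regular}, a circuit $C$ of maximum degree at most $d+2$ is $K_{d+2,d+2}$ or is $\Rd$-rigid. In the latter case it has $d|V(C)|-\binom{d+1}2+1$ edges. \qed

\section{Linearly-constrained frameworks}

We will now prove Theorems \ref{thm:loops} and \ref{thm:main}. Let $G=(V,E,L)$ be looped simple and let $p$ be generic. For $P\subseteq V$, let $L(P)$ be the set of loops at vertices of $P$. Let $\mu(P)$ be the dimension of the space of restrictions to $P$ of the infinitesimal motions of $G-L$.

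We use Rado's theorem \cite{Rado}: finitely many finite sets of vectors have a linearly independent system of representatives if, for every $k$, the union of any $k$ of the sets has rank at least $k$.

\begin{lem}\label{lem:rado}
If $G-L$ is $\Rd$-independent and $|L(P)|\leq\mu(P)$ for all $P\subseteq V$, then $G$ is independent in $\R^d$.
\end{lem}

\begin{proof}
Let $M$ be the space of infinitesimal motions of $G-L$. To each loop at $v$, assign the $d$ linear functionals on $M$ given by the coordinates of $\dot p_v$. The functionals assigned to a set of loops have rank $\mu(P)$, where $P$ is the set of vertices carrying these loops. By Rado's theorem we can choose one functional for each loop so that the chosen functionals are independent. Let $q_\ell$ be the standard basis vector corresponding to the choice for $\ell$. The rows of the loops are then independent modulo the rows of $E$.
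\end{proof}

\subsection*{Proof of Theorem \ref{thm:loops}}
Necessity is clear, since the rows induced by $X\subseteq V$ are supported on $d|X|$ columns. For sufficiency we verify the hypothesis of Lemma \ref{lem:rado}. Let $P\subseteq V$ and $U=V\sm P$. Let $e(P)$ be the number of edges of $E$ inside $P$, and let $\nu$ be the dimension of the space of $U$-stresses of $G-L$. The motions of $G-L$ form a space of dimension $d|V|-|E|$, and those which vanish on $P$ form the kernel of $R_U(G-L)$. Hence
\[
\mu(P)=d|P|-e(P)-\nu .
\]
Let $G'$ be the graph formed by the support of a $U$-stress whose support is maximal, and let $X=U\cap V(G')$. Every $U$-stress is supported on $G'$. So Lemma \ref{lem:pinned} gives
\[
\nu=|E(G')|-\rank R_X(G')\leq|E(G')|-\tfrac{d+2}2|X| ,
\]
which is also true if $X=\emptyset$. Counting the edges and loops induced by $P\cup X$, we obtain
\[
e(P)+|E(G')|+|L(P)|+\tfrac{d-2}2|X|\leq d|P|+d|X| .
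\]
These three relations give $|L(P)|\leq\mu(P)$. \qed

\subsection*{Proof of Theorem \ref{thm:main}(a)}
Suppose $G^\dmt$ is rigid. In a generic realisation the rows of the added loops are independent, so they extend to a basis of the row space. This basis has the form $H^\dmt$ for a spanning subgraph $H$ of $G$. Its independence implies that $H$ is looped simple and $(t,0)$-tight, and contains no member of $\F_d$.

Conversely, let $H$ be a spanning subgraph of $G$ with these properties. Any $\Rd$-circuit in $H$ would have average degree at most $2t\leq d+2$, and so would belong to $\F_d$ by Theorem \ref{thm:circuits}. Hence the edge set of $H$ is $\Rd$-independent. The graph $H^\dmt$ is $(d,0)$-tight and has at least $d-t\geq(d-2)/2$ loops at each vertex. By Theorem \ref{thm:loops}, its $d|V|$ rows are independent. So $G^\dmt$ is rigid. \qed

\subsection*{Proof of Theorem \ref{thm:main}(b)}
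We have $t\geq 2+\lfloor d/2\rfloor$. Let $n\geq 2$. Take vertices $v_0,\dots,v_n$ and a set $Z$ of $d$ further vertices, and put $T=Z\cup\{v_0,v_1\}$. Form the union of $K(T)-v_0v_1$ and the path $v_1v_2\dots v_n$. Direct the path towards $v_n$, direct the edges between $Z$ and $\{v_0,v_1\}$ away from $Z$, and orient $K(Z)$ with all out-degrees at most $\lfloor d/2\rfloor$. Every vertex $u$ now has out-degree $o(u)\leq t$. Add $t-o(u)$ loops at each $u$, and call the resulting undirected graph $G_n$. The orientation shows that $G_n$ is $(t,0)$-tight.

The graph $G_n^\dmt$ has $d-o(u)$ loops at $u$. The path and the loops at $v_0,\dots,v_n$ give $d(n+1)$ rows supported on the $d(n+1)$ columns of these vertices. A non-trivial combination of the rows of $K(T)-v_0v_1$ equals the row of $v_0v_1$, which is supported on the same columns. So $G_n^\dmt$ is dependent. It has exactly $d|V(G_n)|$ rows, and hence it is not rigid.

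We claim that $G_n^\dmt-e$ is independent for every edge $e$ of the path. Consider first the subgraph induced by $T$. Its edges form an $\Rd$-independent and $\Rd$-rigid graph, so $\mu(P)=d|P|-r(K(P))\geq d|P|-\binom{|P|}2$ for all $P\subseteq T$. Every pair in $P$ other than $v_0v_1$ is an edge, and $v_1$ is the tail of $v_1v_2$. So
\[
|L(P)|=d|P|-\sum_{u\in P}o(u)\leq d|P|-\binom{|P|}2\leq\mu(P),
\]
and this subgraph is independent by Lemma \ref{lem:rado}. Now add the other vertices one at a time, working from the two ends of the path towards $e$. Each arrives with $d$ edges and loops, so independence is preserved. This proves the claim.

It follows that we can add one loop to $G_n-e$ to obtain a $(t,0)$-tight graph $G_{n,e}$ for which $G_{n,e}^\dmt$ is rigid. Suppose that the conclusion of (a) holds for a finite family $\F$, and choose $n$ so that every member of $\F$ has fewer than $n-1$ edges. Since $G_n$ is $(t,0)$-tight and $G_n^\dmt$ is not rigid, $G_n$ contains a member of $\F$. This subgraph misses some edge $e$ of the path, so it lies in $G_{n,e}$. The only $(t,0)$-tight spanning subgraph of $G_{n,e}$ is $G_{n,e}$ itself. This contradicts the rigidity of $G_{n,e}^\dmt$. \qed

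\section{Concluding remarks}

\noindent 1. For fixed $d\geq 3$ with $d\geq 2t-2$, our results give a deterministic polynomial time test for the rigidity of $G^\dmt$. To decide whether $H^\dmt$ is independent for a looped simple graph $H$, check that $H$ is $(t,0)$-sparse, for example as in \cite{LS}, and search for the finitely many members of $\F_d$. The greedy algorithm then computes the rank of $G^\dmt$.\\

\noindent 2. The number of loops in Theorem \ref{thm:loops} cannot be lowered for any $d\geq 3$. Take $t=2+\lfloor d/2\rfloor$ in the proof of Theorem \ref{thm:main}(b). Then $G_n^\dmt$ is $(d,0)$-sparse, its edge set is $\Rd$-independent, and it has at least $\lceil(d-2)/2\rceil-1$ loops at each vertex, but it is dependent.\\

\noindent 3. We have not characterised rigidity when $d\leq 2t-3$. Theorem \ref{thm:main}(b) shows only that any characterisation there must take a different form. Every dimension $d\geq3$ in this range includes the case $t=d$, which contains the open problem of characterising generic bar-joint rigidity in $\R^d$. The smallest remaining case with a constraint at every vertex is $(d,t)=(5,4)$.

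\end{document}
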